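\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\mathcal G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\So}{\mathscr S}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{\textbf{The optimal growth constant for the $1/H$-flow and uniform decay of the $p$-Green kernel}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a Euclidean isoperimetric inequality, we show that the weak inverse mean curvature flow from a point travels at most $\kappa_n$ times as far as it does on the comparison cone, and we determine the best $\kappa_n$ in every dimension. It is the first zero of the solution of an explicit equation, lies between $2$ and $4$, and tends to $4$ as $n\to\infty$. A similar estimate holds for concave isoperimetric profiles. We also prove that a weighted Sobolev inequality forces a decay of the $p$-Green kernel which is uniform as $p\to1$. This answers two questions of Benatti, Mari, Rigoli, Setti and Xu.
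\end{abstract}

\tableofcontents

\section{Introduction}

The weak inverse mean curvature flow (IMCF) of Huisken and Ilmanen \cite{HI} prescribes the area of its level sets exactly, but gives no direct information on their position. K. Xu \cite{Xu} discovered that an isoperimetric inequality keeps the level sets bounded, with no assumption on curvature. Benatti, Mari, Rigoli, Setti and Xu \cite{BMRSX} then obtained the correct order of growth under a Euclidean isoperimetric inequality. Here we find the optimal constant in their estimate, and we extend the estimate to other isoperimetric profiles and to the $p$-harmonic approximations of the flow.

\subsection{Main theorems}

Throughout, $M$ is a smooth, complete, connected, noncompact manifold of dimension $n\ge2$, $o\in M$ and $r=\dist(\cdot,o)$. We write $P(E)$ for perimeter, $|E|$ for volume, and $\omega_{n-1}=|\mathbb S^{n-1}|$. As in \cite{BMRSX}, an \emph{IMCF core} is a weak IMCF $u$ on $M\setminus\{o\}$ with $u-(n-1)\log r\to0$ at $o$. It is \emph{proper} if all the sets $\{u<t\}$ are bounded. Suppose that
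\begin{equation}\label{iso}
P(E)\ge c_I|E|^{\frac{n-1}n}\quad\forall\,E\Subset M,
\qquad\text{and set}\qquad \theta=\frac{c_I^n}{n^{n-1}\omega_{n-1}}.
\end{equation}
By \cite[Theorem 1.2]{BMRSX}, there is a unique proper core, and $u\ge(n-1)\log r-C(n,c_I)$. The natural model is the cone whose spheres have area $\theta\omega_{n-1}r^{n-1}$. Its flow, normalized to have the same areas as a core, is $(n-1)\log r+\log\theta$.

We define $\kappa_n$ as the unique number $\kappa>0$ for which the problem
\begin{equation}\label{ode}
n\,v(\xi)^{\frac{n-1}n}=-2v'(\xi)-(n-1)\int_\xi^\kappa\frac{v'(\zeta)}{\zeta}\,d\zeta,
\qquad v(0)=1,\quad v(\kappa)=0
\end{equation}
has a solution $v\in C^1([0,\kappa])$ with $v'<0$ on $(0,\kappa)$; see Lemma \ref{lem-ode}.

\begin{theorem}\label{thm-main}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $M$ satisfies \eqref{iso}, then its proper IMCF core satisfies
\begin{equation}\label{main}
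u(x)\ge(n-1)\log\frac{r(x)}{\kappa_n}+\log\theta\qquad\forall\,x\in M\setminus\{o\}.
\end{equation}
\item[(ii)] The constant $\kappa_n$ is optimal. For each $\kappa'\in(0,\kappa_n)$ and each sufficiently small $c_I>0$, there is a manifold $M^n$ satisfying \eqref{iso} on which \eqref{main} fails with $\kappa'$ in place of $\kappa_n$.
\item[(iii)] We have $2<\kappa_n<4$, and $\kappa_n\to4$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

In particular, $\{u<t\}$ lies in the ball of radius $4(e^t/\theta)^{1/(n-1)}$ about $o$, and $4$ is the best dimension-free constant. The exact comparison with the cone, which would be the constant $1$, is false in every dimension. The proof in \cite[Section 4.2]{BMRSX} gives \eqref{main} with a constant larger than $e^{n-1}$ in place of $\kappa_n$.

Next we consider a general inequality
\begin{equation}\label{isoI}
P(E)\ge I(|E|)\qquad\forall\,E\Subset M.
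\end{equation}
We call $I:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is continuous, concave and unbounded, $I(0)=0$, and $\int_0^1dy/I(y)<\infty$. The volume $\V$ and the area $A$ of the associated rotationally symmetric model are given by
\[
\int_0^{\V(s)}\frac{dy}{I(y)}=s,\qquad A=\V'=I(\V).
\]
We set $\V=A=0$ on $(-\infty,0]$.

\begin{theorem}\label{thm-general}
If $M$ satisfies \eqref{isoI} with $I$ admissible, then there is a unique proper IMCF core $u$ with pole $o$, and
\[
\omega_{n-1}e^{u(x)}\ge A\Big(\frac{r(x)}{3+2\sqrt2}\Big)\qquad\forall\,x\in M\setminus\{o\}.
\]
\end{theorem}

For example, suppose that \eqref{iso} holds and that $P(E)\ge h|E|$ for all $E\Subset M$. Applying the theorem to convex combinations of the two profiles gives $\liminf_{r\to\infty}u/r\ge(3-2\sqrt2)h$. Both theorems also have versions for the initial value problem, see Proposition \ref{prop-growth}.

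The starting point of our proof is due to Xu \cite[Lemma 4.4]{Xu}, and is also used in \cite{BMRSX}. It is a differential inequality in $s$ for the volume of $\{u<t\}\setminus B_s(o)$. That inequality contains the weight $e^{t-u}$, which both papers estimate by its supremum. We keep the weight, and obtain a system in the two variables $(s,t)$ which obeys a comparison principle. Equation \eqref{ode} describes a self-similar solution of this system. For optimality, we show that this solution defines a weighted plane in which the isoperimetric inequality holds for arbitrary unions of rectangles, and we approximate the plane by manifolds built from thin tubes. Graph-like manifolds of this kind are a familiar tool in spectral geometry, see \cite{EP}.

\subsection{The Green kernel of the $p$-Laplacian}

Let $\gr_p$ be the minimal positive solution of $\Delta_p\gr_p=-\delta_o$, and let $w_p=(1-p)\log\gr_p$. Following R. Moser \cite{Moser}, one expects $w_p$ to converge to a core as $p\to1$. The decay estimate needed for properness was stated in \cite[Theorem 3.6]{MRS}. A gap in its proof was found in \cite{BMRSX}, where the statement became Conjecture 3.1. It is proved there with a constant that diverges as $p\to1$, and a uniform version is obtained under doubling, reverse doubling and Poincar\'e assumptions. We obtain a uniform constant in general.

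\begin{theorem}\label{thm-green}
Let $\Omega\subset M$ be a connected open set containing $o$, let $1<p<\nu$, and let $\eta$ be a positive, continuous, nondecreasing function on $[0,\infty)$. Assume that
\begin{equation}\label{sob}
\Big(\int_\Omega\eta(r)^{-\frac p{\nu-p}}|\psi|^{\frac{\nu p}{\nu-p}}\Big)^{\frac{\nu-p}\nu}\le\So\int_\Omega|\D\psi|^p\qquad\forall\,\psi\in\Lip_c(\Omega).
\end{equation}
Then the Green kernel $\gr_p$ of $\Omega$ exists, and
\[
\gr_p^{\,p-1}\le\So^{\nu/p}\,\big[e^3(1+2\nu/p)\big]^{\nu-p}\,\eta(r)\,r^{p-\nu}\qquad\text{on }\Omega\setminus\{o\}.
\]
\end{theorem}

The conjecture has $\eta(2r)$ in place of $\eta(r)$, and a specific numerical constant which is at least $\So^{\nu/p}2^{(1+\nu/p)(\nu-p)}$. So Theorem \ref{thm-green} proves it verbatim when $\nu\ge8p$, and up to the value of that constant in all cases.

\begin{corollary}\label{cor-conv}
Suppose that $M$ satisfies \eqref{iso}, and fix $p_0\in(1,n)$. Then
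\[
w_p\ge(n-p)\log r-C(n,c_I,p_0)\qquad\forall\,p\in(1,p_0].
\]
Moreover, $w_p\to u+\log\omega_{n-1}$ locally uniformly on $M\setminus\{o\}$ as $p\to1$, where $u$ is the proper core.
\end{corollary}

This answers Questions 1.5 and 1.6 of \cite{BMRSX} affirmatively. (For $n=2$ one must keep $p$ away from $2$, as $\mathbb R^2$ shows.) The local approximation problem raised in the same paper was recently solved by Chen and Lien \cite{CL}, and Xu's existence theory was extended to continuous metrics in \cite{FGP}. We use neither result.

We do not determine the best constant in \eqref{main} for a fixed value of $c_I$, only the best one valid for all $c_I$. Nor do we claim that $3+2\sqrt2$ is optimal, although Theorem \ref{thm-main} shows that it cannot be replaced by a number below $4$.

\section{Preliminaries}

A function $u\in\Lip_{\rm loc}(\Omega)$ is a weak IMCF in $\Omega$ if
\begin{equation}\label{weak}
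\int_K\big(|\D u|+u|\D u|\big)\le\int_K\big(|\D w|+w|\D u|\big)
\end{equation}
whenever $w\in\Lip_{\rm loc}(\Omega)$ and $\{w\ne u\}\subset K\Subset\Omega$. Subsolutions and supersolutions are defined by allowing only $w\le u$ and $w\ge u$, respectively. A flow with initial set $E_0$ is a locally Lipschitz function on $M$ with $E_0=\{u<0\}$ which is a weak IMCF outside $\overline{E_0}$. We use the following known facts.

\begin{enumerate}
\item[(F1)] If $u$ is a subsolution, $w$ is a supersolution and $\{u>w\}\Subset\Omega$, then $u\le w$. Also, $\min\{u,t\}$ is a subsolution. See \cite[Theorem 2.2]{HI} and its proof. Comparing $\min\{u_1,t\}$ with $u_2+\eps$ shows that two proper cores $u_1,u_2$ with the same pole coincide.
\item[(F2)] A locally uniform limit of weak solutions with locally uniformly bounded gradients is a weak solution \cite[Theorem 2.1]{HI}.
\item[(F3)] Under \eqref{isoI} with $I$ admissible, each smooth domain $E_0\Subset M$ is the initial set of a unique proper flow \cite[Theorem 1.2]{Xu}. Near $x\notin\overline{E_0}$, its gradient is bounded in terms of the local geometry and a lower bound for $\dist(x,E_0)$ \cite[Theorem 3.1]{HI}.
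\item[(F4)] The Green kernel of a smooth domain $\Omega\Subset M$ is continuous and $p$-harmonic away from $o$, vanishes on $\p\Omega$, and satisfies $\int|\D\min\{\gr_p,t\}|^p\le t$. The kernel of a general domain is the increasing limit of those of an exhaustion, when this is finite \cite{Hol}. For $p<n$, $\gr_p$ is asymptotic at $o$ to the Euclidean kernel; see \cite{KV} and \cite[Theorem 2.1]{BMRSX}.
\item[(F5)] If the functions $v_p>0$ are $p$-harmonic, then $(1-p)\log v_p$ satisfies interior gradient bounds that are uniform as $p\to1$ \cite[Theorem 1.1]{KN}. Locally uniform limits of these functions as $p\to1$ are weak IMCFs \cite{Moser}.
\end{enumerate}

The next lemma contains Theorem \ref{thm-main}(iii). It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem-ode}
Problem \eqref{ode} has a unique solution $(\kappa,v)$ with $v'<0$ on $(0,\kappa)$. The functions $\mu=-v'$ and $\rho=v^{1/n}$ satisfy
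\begin{equation}\label{ode2}
\mu'=\frac{n-1}2\Big(\frac1\xi-\frac1\rho\Big)\mu,\qquad 0<-\rho'<\frac12\qquad\text{on }(0,\kappa),
\end{equation}
and $\mu=O(\xi^{(n-1)/2})$ as $\xi\to0$. Moreover, $2<\kappa_n<4$ and $\kappa_n\to4$.
\end{lemma}

We extend $v$, $\mu$ and $\rho$ by zero for $\xi\ge\kappa$. They are then continuous on $[0,\infty)$.

\section{Decay estimates for the Green kernel}

The proof of Theorem \ref{thm-green} is a Moser iteration in the style of \cite{Serrin}, applied to a truncation of the kernel. It starts from an exponent just above $p-1$, as is customary in nonlinear potential theory \cite{KM}. Such a power of the kernel is integrable at the pole, so no iteration over radii is needed.

\begin{proof}[Proof of Theorem \ref{thm-green}]
By exhaustion, we may assume that $\Omega$ is smooth and relatively compact. We extend $\gr=\gr_p$ by zero. Fix $x_0\in\Omega\setminus\{o\}$ and set
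\[
R=r(x_0),\quad B=B_R(o),\quad N=\frac\nu p,\quad\chi=\frac N{N-1},\quad K=\So^N\eta(R),\quad d\mm=K\,d{\rm vol}.
\]
Since $\eta$ is nondecreasing, \eqref{sob} gives
\begin{equation}\label{sob2}
\Big(\int_B|\psi|^{p\chi}d\mm\Big)^{1/\chi}\le\int_M|\D\psi|^pd\mm\qquad\forall\,\psi\in W^{1,p}_0(\Omega).
\end{equation}
Taking $\psi=\min\{\gr,t\}$ and using (F4), we find
\begin{equation}\label{weaktype}
\mm(B\cap\{\gr>t\})\le K^\chi t^{-D},\qquad D=(p-1)\chi.
\end{equation}

\emph{Step 1: the energy estimate.} Let $\ell>0$, $g=(\gr-\ell)_+$ and $\phi=\min\{1,(r-\eps)_+/(R-\eps)\}$, where $0<\eps<R$. Let $\beta\ge p$ and $b=q(p-1)$ with $q>1$. Testing the equation with $\phi^\beta g^{b-p+1}$ and applying H\"older's inequality on $\{g>0\}$, we get
\[
\|\phi^{\beta/p}g^{b/p-1}\D g\|_p\le\frac\beta{b-p+1}\,\|\phi^{\beta/p-1}g^{b/p}\D\phi\|_p .
\]
(To justify this, use $(g+\tau)^{b-p+1}-\tau^{b-p+1}$ in the test function and let $\tau\to0$.) Now apply \eqref{sob2} to $\phi^{\beta/p}g^{b/p}$. As $\D\phi=0$ outside $B$, this yields
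\begin{equation}\label{step}
\Big(\int_B\phi^{\beta\chi}g^{b\chi}d\mm\Big)^{1/\chi}\le\Big(\frac{c}{R-\eps}\Big)^p\int_B\phi^{\beta-p}g^b\,d\mm,
\qquad c=\frac\beta p\cdot\frac{2q-1}{q-1}.
\end{equation}

\emph{Step 2: the iteration.} Choose
\[
q_k=\frac{2N}{2N-1}\chi^k,\qquad\beta_k=\nu\chi^k-\nu+p,
\]
so that $\beta_0=p$ and $\beta_{k+1}-p=\chi\beta_k$. With $y=N\chi^k-N\ge0$, the constant in \eqref{step} is
\[
c_k=(y+1)\Big(2+\frac{2N-1}{2y+1}\Big)\le2y+2N+1\le(2N+1)\chi^k .
\]
We have $\sum_{k\ge0}p\chi^{-k}=\nu$ and $\prod_{k\ge0}\chi^{kp\chi^{-k}}=\chi^{\nu(N-1)}\le e^\nu$. From now on let $b=q_0(p-1)$. Iterating \eqref{step} bounds $\sup_B\phi^\nu g^b$. Since $\phi(x_0)=1$, letting $\eps\to0$ gives
\begin{equation}\label{meanvalue}
g(x_0)^b\le\Big(\frac{e(2N+1)}R\Big)^\nu\int_Bg^b\,d\mm.
\end{equation}

\emph{Step 3: the choice of $\ell$.} Note that $1-b/D=1/(2N-1)>0$. Put $d=(b+D)/2$, $G=\gr(x_0)$ and $\ell=(1-b/d)G$. The function $(t-\ell)_+^b\,t^{-d}$ attains its maximum at $t=G$. Hence, by \eqref{weaktype},
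\[
\int_B\frac{g^b}{g(x_0)^b}\,d\mm\le\int_{B\cap\{\gr>\ell\}}\frac{\gr^d}{G^d}\,d\mm
\le\frac D{D-d}\,K^\chi G^{-D}\Big(1+\frac b{D-d}\Big)^{D-d}\le(4N-2)e^bK^\chi G^{-D}.
\]
Here $\log(4N-2)+b\le N+2(p-1)\le2\nu$. Thus \eqref{meanvalue} gives $G^D\le K^\chi[e^3(2N+1)/R]^\nu$. Raising this to the power $1/\chi$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-conv}]
It is standard that \eqref{iso} implies \eqref{sob} with $\Omega=M$, $\nu=n$, $\eta=1$ and $\So^{1/p}=p(n-1)/((n-p)c_I)$. The lower bound follows.

Choose $k>0$ and then a small $R<\pi/2k$, below the injectivity radius at $o$, such that $|\sec|\le k^2$ on $B_R(o)$. Let $a_\pm(t)$ be the area of a sphere of radius $t$ in the space form of curvature $\pm k^2$, and let $\Gamma_\pm=\int_r^Ra_\pm^{-1/(p-1)}$. By Laplacian comparison, $\Gamma_+$ is $p$-superharmonic and $\Gamma_-$ is $p$-subharmonic in $B_R(o)\setminus\{o\}$. Both are asymptotic to $\gr_p$ at $o$, so
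\[
\Gamma_-\le\gr_p\le\Gamma_++\max_{\p B_R(o)}\gr_p .
\]
As $p\to1$, we have $\Gamma_\pm^{p-1}\to1/a_\pm(r)$, while $\max_{\p B_R(o)}\gr_p^{p-1}$ stays bounded by the first part. By (F5), each sequence $p_i\to1$ has a subsequence along which $w_{p_i}$ converges locally uniformly to a weak IMCF $w$. It is proper, and near $o$ it satisfies $\log a_+(r)\le w\le\log a_-(r)$. So $w-\log\omega_{n-1}$ is a proper core, and uniqueness finishes the proof.
\end{proof}

\section{Growth estimates for proper flows}

In this section $M$ satisfies \eqref{isoI} with $I$ admissible. We treat two cases together:
\begin{itemize}
\item $u$ is a proper core, $Z=\{o\}$ and $a=\omega_{n-1}$;
\item $u$ is a proper flow with smooth initial set $E_0\Subset M$, $Z=\overline{E_0}$ and $a=P(E_0)$.
\end{itemize}
We write $r=\dist(\cdot,Z)$ and $U=u+\log a$.

\begin{proposition}\label{prop-growth}
On $M\setminus Z$ we have $a\,e^u\ge A\big(r/(3+2\sqrt2)\big)$. If $I(y)=c_Iy^{(n-1)/n}$, then $a\,e^u\ge\theta\omega_{n-1}(r/\kappa_n)^{n-1}$.
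\end{proposition}

\subsection{A comparison principle}

For $s\ge0$ and $t\in\mathbb R$, let $Q(s,t)=\{r>s,\ U<t\}$ and $V(s,t)=|Q(s,t)|$. Define
\begin{equation}\label{YW}
Y(s,t)=\int_{-\infty}^te^{t-\tau}V(s,\tau)\,d\tau,\qquad W=2V+Y.
\end{equation}
By Fubini's theorem, $W(s,t)=\int_{Q(s,t)}(1+e^{t-U})$.

\begin{lemma}\label{lem-system}
For all $t\in\mathbb R$ and $0<s_1<s_2$,
\[
I(V(0,t))\le e^t,\qquad W(s_2,t)-W(s_1,t)\le-\int_{s_1}^{s_2}I(V(s,t))\,ds .
\]
\end{lemma}

\begin{proof}
Let $\zeta_\eps$ be the function which equals $1$ on $(-\infty,t-\eps]$, vanishes on $[t,\infty)$, and is affine in between. Set
\[
\Gamma(\tau)=e^{-\tau}\int_\tau^\infty e^y|\zeta_\eps'(y)|\,dy .
\]
Then $\Gamma'+\Gamma=-|\zeta'_\eps|$ and $0\le\Gamma(\tau)\le e^{t-\tau}\mathbf 1_{\{\tau<t\}}$. Let $\phi\ge0$ be Lipschitz and vanish near $Z$. By properness, $w=u+\delta\phi\Gamma(U)$ is a competitor in \eqref{weak}. For small $\delta>0$ we have $|\D w|\le(1+\delta\phi\Gamma'(U))|\D u|+\delta\Gamma(U)|\D\phi|$. Therefore
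\begin{equation}\label{flux}
\int\phi\,|\D\zeta_\eps(U)|\le\int_{\{U<t\}}e^{t-U}|\D\phi| .
\end{equation}
We combine this with the inequality $\int|\D\psi|\ge\int_0^\infty I(|\{\psi>y\}|)\,dy$ for $0\le\psi\in\Lip_c(M)$, which follows from the coarea formula.

First take $\phi=\min\{1,(r-h)_+/h\}$ and let $h\to0$. In both cases $h^{-1}\int_{\{h<r<2h\}}e^{-U}\to1$, so $\int|\D\zeta_\eps(U)|\le e^t$. Choose $\psi=\zeta_\eps(U)$, extended by $1$ on $Z$, and let $\eps\to0$. This gives the first claim. (For the initial value problem we may assume $t-\eps>\log a$, since $V(0,t)=0$ for $t\le\log a$.)

Next take $\phi=\min\{(r-s_1)_+,s_2-s_1\}$ and $\psi=\phi\,\zeta_\eps(U)$. By \eqref{flux},
\[
\int|\D\psi|\le\int_{\{s_1<r<s_2,\ U<t\}}(1+e^{t-U})=W(s_1,t)-W(s_2,t).
\]
For $0<y<s_2-s_1$, the set $\{\psi>y\}$ increases to $Q(s_1+y,t)$ as $\eps\downarrow0$. The second claim follows.
\end{proof}

We call a continuous function $\bar V\ge0$ on $[0,\infty)\times\mathbb R$ a \emph{barrier} if the following hold, with $\bar Y$ and $\bar W$ defined as in \eqref{YW}:
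\begin{itemize}
\item $\bar V$ is nonincreasing in $s$, $I(\bar V(0,t))=e^t$, and $\bar Y(0,t)<\infty$;
\item $\bar W(\cdot,t)$ is locally absolutely continuous, with $-\p_s\bar W\le I(\bar V)$ almost everywhere.
\end{itemize}

\begin{lemma}\label{lem-comp}
If $\bar V$ is a barrier, then $Y\le\bar Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-system}, $V\le\bar V$ at $s=0$, and hence also $Y\le\bar Y$ and $W\le\bar W$ there. Let $D(t)=\sup_s(Y-\bar Y)_+(s,t)$. Then $D(t)\le\bar Y(0,t)=o(e^t)$ as $t\to-\infty$.

We claim that $W-\bar W\le D(t)$ for all $s$ and $t$. Fix $t$. The function $W-\bar W$ is continuous in $s$, because distance spheres have measure zero, and it is nonpositive at $s=0$. On an interval where it exceeds $D(t)$, we have
\[
2(V-\bar V)=(W-\bar W)-(Y-\bar Y)>0.
\]
Since $I$ is increasing, Lemma \ref{lem-system} shows that $W-\bar W$ is nonincreasing on such an interval. This proves the claim.

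From \eqref{YW} we have $\p_tY=Y+V=(Y+W)/2$, and likewise for $\bar Y$. So $\p_t(Y-\bar Y)\le D$ almost everywhere, which gives $D(t)\le G(t):=\int_{-\infty}^tD$. Thus $e^{-t}G(t)$ is nonincreasing. It tends to $0$ as $t\to-\infty$, so $G=D=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-main}(i) and \ref{thm-general}}

\begin{proof}[Proof of Proposition \ref{prop-growth}]
Define $\varrho=\varrho(t)$ by $A(\varrho)=e^t$. An integration by parts gives
\[
\int_{-\infty}^te^{-\tau}\V(\varrho(\tau))\,d\tau\le\varrho(t)<\infty .
\]
Suppose that we have a barrier which vanishes for $s\ge\kappa\varrho(t)$. Then $\bar Y$ vanishes there too. By Lemma \ref{lem-comp}, the open set $Q(\kappa\varrho(t),t)$ is empty for every $t$, which means that $e^U\ge A(r/\kappa)$. It remains to construct barriers.

\emph{The Euclidean profile.} Here $\V(\varrho)=(c_I\varrho/n)^n$ and $A(\varrho)=\theta\omega_{n-1}\varrho^{n-1}$. Take $\bar V=\V(\varrho)\,v(\xi)$, where $\xi=s/\varrho$. Changing variables in \eqref{YW} and using \eqref{ode}, we obtain
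\[
-\p_s\bar W=\Big(\frac{c_I}n\Big)^n\varrho^{n-1}\Big[2\mu(\xi)+(n-1)\int_\xi^\infty\frac{\mu(\zeta)}\zeta\,d\zeta\Big]=I(\bar V).
\]
So $\bar V$ is a barrier, and it vanishes for $s\ge\kappa_n\varrho$.

\emph{General profiles.} Let $\alpha=1+1/\sqrt2$ and $\beta=1-1/\sqrt2$. Then
\[
\beta\Big(2+\frac1{\alpha-1}\Big)=1,\qquad\frac\alpha\beta=3+2\sqrt2 .
\]
Take $\bar V=\V(\min\{\varrho,z\})$, where $z=\alpha\varrho(t)-\beta s$. Fix $s>0$, and let $t_0$ be the time at which $z=\varrho$. Then $-\p_s\bar V$ equals $\beta A(z)$ for $t<t_0$ and vanishes for $t>t_0$.

The function $\log A$ is concave on $(0,\infty)$, since its derivative is $I'(\V)$. For $t\le t_0$ we have $z\le\varrho$, and $z$ increases $\alpha$ times as fast as $\varrho$. It follows that
\[
A(z(\tau))\le e^{-\alpha(t-\tau)}A(z(t))\qquad\text{for }\tau\le t\le t_0 .
\]
Thus for $t<t_0$ we get $-\p_s\bar W\le\beta(2+\frac1{\alpha-1})A(z)=I(\bar V)$. For $t>t_0$ we get $-\p_s\bar W\le\frac\beta{\alpha-1}e^t\le I(\bar V)$. So $\bar V$ is a barrier, and it vanishes for $s\ge(\alpha/\beta)\varrho$.
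\end{proof}

To finish the proofs of Theorems \ref{thm-main}(i) and \ref{thm-general}, we only need to construct a proper core under \eqref{isoI}. We follow \cite[Section 4.2]{BMRSX} and let the initial set shrink to $o$. Now $r=\dist(\cdot,o)$.

Choose $R$ so small that the spheres of radius $r\le R$ are smooth, with mean curvature within $1$ of $(n-1)/r>1$. Then
\[
\underline u=(n-1)\log r-r,\qquad\overline u=(n-1)\log r+r-\log(1-r/R)
\]
are a subsolution and a supersolution in $B_R(o)\setminus\{o\}$. For $\eps<R/2$, let $u_\eps$ be the proper flow from $B_\eps(o)$ given by (F3), plus the constant $(n-1)\log\eps$. Proposition \ref{prop-growth} gives
\[
u_\eps\ge\log A\Big(\frac{r-\eps}{3+2\sqrt2}\Big)-C,
\]
with $C$ independent of $\eps$. In particular $u_\eps>T$ on $\p B_R(o)$, for some fixed $T$. By (F1), $\min\{\underline u,T\}\le u_\eps\le\overline u$ on $B_R(o)\setminus B_\eps(o)$. By (F2) and (F3), a subsequence converges as $\eps\to0$ to a weak IMCF on $M\setminus\{o\}$. The bounds above show that the limit is a proper core. \qed

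\section{Optimality of the constant}

We prove Theorem \ref{thm-main}(ii). In this section $\kappa=\kappa_n$ and $\chi=n/(n-1)$.

\subsection{A planar model}

For $s,\sigma>0$ and $\xi=s/\sigma$, define
\[
S(s,\sigma)=\sigma^{n-1}\mu(\xi),\qquad m=\p_\sigma S=\sigma^{n-2}m_0(\xi),\qquad q=\frac\sigma s\,m .
\]
One should think of $s$ as the distance from the pole, and of $(n-1)\log\sigma$ as the flow time. These functions vanish for $\xi>\kappa$. On $(0,\kappa)$, \eqref{ode2} gives
\[
m_0=(n-1)\mu-\xi\mu'=\frac{n-1}2\,\mu\Big(1+\frac\xi\rho\Big)>0 .
\]
Note that $m_0$ is bounded and $m_0(0)=0$. By \eqref{ode},
\[
\Psi(\xi):=\int_\xi^\infty\frac{m_0(\zeta)}\zeta\,d\zeta=n\rho^{n-1}-\mu,\qquad\Psi(0)=n .
\]
Direct differentiation gives
\begin{equation}\label{stream}
\sigma^{1-n}(m,q)=(\p_\sigma,-\p_s)\Psi(s/\sigma),\qquad\p_sS=\frac{n-1}sS-q .
\end{equation}
So the field $\sigma^{1-n}(m,q)$ is divergence-free, and $\dv(m,q)=(n-1)m/s$.

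We need two monotonicity properties:
\begin{equation}\label{mono}
m_0/\mu\ \text{ is increasing},\qquad m_0/\xi^{n-1}\ \text{ is nonincreasing}.
\end{equation}
The first holds because $x=\xi/\rho$ is increasing. For the second, \eqref{ode2} gives
\[
\frac{\xi m_0'}{m_0}=\frac{n-1}2(1-x)+\frac{x(1-x\rho')}{1+x}\le\frac{n-1}2(1-x)+\frac{1+x}2\le n-1 .
\]
Since $q=s^{n-2}m_0(\xi)/\xi^{n-1}$, it follows that $q$ is nondecreasing in $\sigma$.

\begin{lemma}\label{lem-row}
For $\sigma>0$ and $0\le s_1<s_2\le\kappa\sigma$,
\[
2m(s_1,\sigma)+(n-1)\int_{s_1}^{s_2}\frac ms\,ds\ge(n-1)\Big(\int_{s_1}^{s_2}S\,ds\Big)^{-1/n}\int_{s_1}^{s_2}m\,ds .
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $\sigma=1$. Fix $s_1$. As functions of $s=s_2$, denote the left side by $\Lambda$, and put $\mathcal M=\int_{s_1}^sm_0$ and $\mathcal N=\int_{s_1}^s\mu$. We must show that
\begin{equation}\label{product}
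\Big(\frac{\Lambda^\chi}{\mathcal M}\Big)^{n-1}\cdot\frac{\mathcal N}{\mathcal M}\ge(n-1)^n .
\end{equation}
At $s=\kappa$, with the right sides evaluated at $\xi=s_1$, we have
\[
\mathcal N=\rho^n,\qquad\mathcal M=n\rho^n+\xi\mu,\qquad\Lambda=2m_0+(n-1)\Psi=(n-1)\frac{n\rho^n+\xi\mu}\rho .
\]
So equality holds in \eqref{product} at $s=\kappa$, and it suffices to show that both factors are nonincreasing in $s$. For $\mathcal N/\mathcal M$ this follows from the first part of \eqref{mono}.

The second part of \eqref{mono} gives $m_0'\le(n-1)m_0/s=\Lambda'$, and hence $m_0\le\Lambda$. Therefore $\Lambda/s^{n-1}$ is nonincreasing, and so is
\[
\frac{d\Lambda^\chi}{d\mathcal M}=n\Big(\frac\Lambda{s^{n-1}}\Big)^{\frac1{n-1}} .
\]
Thus $\Lambda^\chi$ is a nonnegative concave function of $\mathcal M$, and $\Lambda^\chi/\mathcal M$ is nonincreasing.
\end{proof}

Let $F\subset[0,\infty)^2$ be a finite union of bounded rectangles with sides parallel to the axes. Define its mass and perimeter by
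\[
\mathsf m(F)=\int_Fm\,ds\,d\sigma,\qquad\mathsf P(F)=\int_{\text{vertical sides}}m\,d\sigma+\int_{\text{horizontal sides}}q\,ds .
\]
The sides are those of $\p F$. Sides lying on the axes have zero weight.

\begin{proposition}\label{prop-plane}
For each such $F$, we have $\mathsf P(F)\ge n\,\mathsf m(F)^{\frac{n-1}n}$.
\end{proposition}

\begin{proof}
Let $\mathsf{In}(F)$ be the contribution to $\mathsf P(F)$ of the left and bottom sides, through which the field $(m,q)$ enters $F$. The divergence theorem gives
\begin{equation}\label{in}
\mathsf P(F)=(n-1)\int_F\frac ms+2\,\mathsf{In}(F).
\end{equation}

\emph{Step 1: we push each vertical slice down.} Let $f(s)$ be the integral of $m(s,\cdot)$ over the slice of $F$ at $s$. Define $h(s)\ge s/\kappa$ by $S(s,h(s))=f(s)$. The function $h$ has finitely many jumps, and at these we give it the smaller one-sided limit. Elsewhere it is continuous, and it is locally Lipschitz where $f>0$. The set $F^*=\{s/\kappa<\sigma<h(s)\}$ has the same vertical slice masses as $F$. So $\int m$ and $\int m/s$ have the same values on $F^*$ as on $F$.

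Consider an interval of values of $s$ on which the slice of $F$ is a fixed disjoint union $\bigcup_i[\alpha_i,\beta_i]$. Differentiate the identity
\[
S(s,h)=\sum_i\big(S(s,\beta_i)-S(s,\alpha_i)\big)
\]
using \eqref{stream}. Almost everywhere on $\{f>0\}$, this gives
\[
m(s,h)\,h'=q(s,h)-\sum_iq(s,\beta_i)+\sum_iq(s,\alpha_i)\le\sum_iq(s,\alpha_i),
\]
because $h\le\max_i\beta_i$ and $q$ is nondecreasing in $\sigma$. At an upward jump of $h$, the quantity $\int_{h(s-)}^{h(s+)}m\,d\sigma=f(s+)-f(s-)$ is at most the weight of the left sides of $F$ at $s$.

Let $L_\sigma$ be the set of left endpoints of the components of the open set
\[
F^*_\sigma=\{0<s<\kappa\sigma:h(s)>\sigma\}.
\]
For almost every $\sigma$, each positive element of $L_\sigma$ is either an upward jump of $h$ across $\sigma$, or a point where $h=\sigma$ and $h'>0$. The one-dimensional area formula now gives
\[
\int_0^\infty\sum_{s\in L_\sigma}m(s,\sigma)\,d\sigma\le\mathsf{In}(F).
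\]
Together with \eqref{in}, this yields
\begin{equation}\label{rows}
\mathsf P(F)\ge\int_0^\infty\Big[2\sum_{s\in L_\sigma}m(s,\sigma)+(n-1)\int_{F^*_\sigma}\frac ms\,ds\Big]d\sigma .
\end{equation}

\emph{Step 2: we integrate over the rows.} Let $H(\sigma)$ be the mass of the part of $F^*$ below height $\sigma$. As $F^*$ is a subgraph, $H(\sigma)\ge\int_{s_1}^{s_2}S(s,\sigma)\,ds$ for each component $(s_1,s_2)$ of $F^*_\sigma$. Apply Lemma \ref{lem-row} to each component and sum. This shows that the bracket in \eqref{rows} is at least $(n-1)H^{-1/n}H'$ wherever $H>0$. Integration in $\sigma$ completes the proof.
\end{proof}

\subsection{A finite network}

We choose, in this order, $\lambda>1$ close to $1$, a large integer $J$, a small $\eta>0$ and a small $\delta>0$. Put $\sigma_j=\lambda^{j-J}$ for $0\le j\le J$, and $s_i=i\delta$ for $i\ge0$. We require $\eta<\kappa\sigma_0/2$. The \emph{cells} are
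\[
C_o=[0,\kappa\sigma_0]\times[0,\sigma_0],\qquad
C_{ij}=[s_i,s_{i+1}]\times[\sigma_{j-1},\sigma_j]\quad(1\le j\le J,\ s_i<\kappa\sigma_j).
\]
Their \emph{levels} are $\sigma(C_o)=\sigma_0$ and $\sigma(C_{ij})=\sigma_j$.

We form a graph whose vertices are the cells and one more vertex $\infty$. There is an edge $e$ for each side of a cell $C_{ij}$ through which the field $\sigma^{1-n}(m,q)$ has flux $\phi_e>0$. It points rightward or upward, from the cell $e^-$ on one side to the cell $e^+$ on the other. For sides on $\{\sigma=1\}$ we set $e^+=\infty$. By \eqref{stream}, the incoming and outgoing fluxes balance at each $C_{ij}$, and the total flux out of $C_o$ is $\Psi(0)=n$.

Give each edge the weight $a_e=\sigma(e^-)^{n-1}\phi_e$. This lies between the $\mathsf P$-weight of the side and $\lambda^{n-1}$ times that weight. So Proposition \ref{prop-plane}, the coarea formula and Minkowski's inequality give
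\begin{equation}\label{discrete}
n\Big(\sum_C\mathsf m(C)\,|f_C|^\chi\Big)^{1/\chi}\le\sum_ea_e\,|f_{e^+}-f_{e^-}|
\end{equation}
for every function $f$ on the vertices with $f_\infty=0$.

We call the rightward edge entering $C_{ij}$ \emph{long} if $\eta\le s_i\le\kappa\sigma_j-\eta$. The function $s\mapsto\int_{\sigma_{j-1}}^{\sigma_j}m\,d\sigma$ is continuous, and positive on $(0,\kappa\sigma_j)$. Hence there is $a_*>0$, independent of $\delta$, such that for small $\delta$
\begin{equation}\label{long}
a_e\ge a_*,\qquad\delta a_e\le\lambda^n\,\mathsf m(e^+)\qquad\text{for every long edge }e .
\end{equation}
We also take $\delta$ so small that
\begin{equation}\label{delta}
\lambda^{n-1}/n+\delta^{1/\chi}a_*^{-1/n}<\lambda^n/n .
\end{equation}

\subsection{Proof of Theorem \ref{thm-main}(ii)}

The vertices of the network will be replaced by the following pieces.

\begin{lemma}\label{lem-junction}
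Given $a_1,\dots,a_k>0$, there is a compact connected Riemannian $n$-manifold $N$ with the following properties. Its boundary consists of round spheres of areas $a_1,\dots,a_k$, near which the metric is a product. Whenever $|c_i|\le a_i$ and $\sum c_i=0$, there is a smooth divergence-free field $X$ with $|X|\le1$ which, near the $i$-th sphere, equals $c_i/a_i$ times the outward unit normal field.
\end{lemma}

\begin{proof}
Let $N$ be $\mathbb S^n$ with $k$ disjoint balls removed, and let $g_0$ be a metric of the required form near $\p N$. Extend the prescribed fields to $N$ by cutoff functions. The divergence of the result is compactly supported in the interior, and has integral $\sum c_i=0$. By de Rham's theorem, it is also the divergence of a field compactly supported in the interior. Subtracting, we obtain divergence-free fields $X_c$, which we can choose linear in $c$.

All the $X_c$ with $|c_i|\le a_i$ are uniformly bounded, and have norm at most $1$ on a fixed neighbourhood of $\p N$. Choose a smooth $\gamma\ge1$, equal to $1$ near $\p N$, with $\gamma^{n-1}\ge|X_c|_{g_0}$ for all these $c$. Then the metric $\gamma^2g_0$ and the fields $\gamma^{-n}X_c$ have the required properties.
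\end{proof}

\emph{Step 1: the manifold.} Let $L\ge1/\delta$. To each edge $e$ we attach a rotationally symmetric tube with arclength coordinate $t$. The area $\alpha(t)$ of its spherical cross-sections is smooth, nondecreasing, and constant near each boundary sphere.
\begin{itemize}
\item If $e$ is rightward, then $\alpha\equiv a_e$. The length is $L\delta$ if $e$ is long, and $1$ otherwise.
\item If $e$ is upward and $e^+\ne\infty$, the length is $1$, and $\alpha$ goes from $a_e$ to $\lambda^{n-1}a_e$.
\item If $e^+=\infty$, the tube is half-infinite. It starts with area $a_e$, and is eventually isometric to the exterior of a Euclidean ball.
\end{itemize}
We add one more tube entering $C_o$, with flux $\phi=n$. It is a smooth cap, Euclidean near its centre $o$, whose area grows from $0$ to $n\sigma_0^{n-1}$. Every tube now meets the adjacent cell $C$ with area $\sigma(C)^{n-1}\phi_e$. We join the tubes at each cell $C$ by a piece $N_C$ from Lemma \ref{lem-junction}. The result is a smooth, complete, connected manifold $M$. Only the lengths of the long tubes depend on $L$.

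\emph{Step 2: the core.} Define $u$ by
\[
\omega_{n-1}e^u=\frac{n\alpha}{\phi_e}\ \text{ on the tube of }e,\qquad\omega_{n-1}e^u=n\,\sigma(C)^{n-1}\ \text{ on }N_C .
\]
This function is smooth on $M\setminus\{o\}$ and proper, and it equals $(n-1)\log r$ near $o$. Let $X=\p_t$ on the tubes. Since the fluxes balance, Lemma \ref{lem-junction} extends $X$ over each $N_C$. We obtain
\[
|X|\le1,\qquad\langle X,\D u\rangle=|\D u|=\dv X .
\]
For a competitor $w$ in \eqref{weak}, it follows that
\[
\int_K(|\D w|-|\D u|)\ge\int_K\langle X,\D(w-u)\rangle=-\int_K(w-u)|\D u| .
\]
So $u$ is the proper core of $M$.

\emph{Step 3: the isoperimetric constant.} Let $f\in C_c^\infty(M)$, and let $\bar f(t)$ be its mean over the cross-sections of a tube. Consider a piece $N_C$, with boundary areas $a_i$ and boundary means $f_i$. Let $f_C$ be a median of the $f_i$ for the weights $a_i$. Then there are numbers $c_i$ with $|c_i|\le a_i$, $\sum c_i=0$ and $c_i(f_i-f_C)=a_i|f_i-f_C|$. With the corresponding field from Lemma \ref{lem-junction}, we get
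\[
\sum_ia_i|f_i-f_C|=\sum_ic_if_i=\int_{N_C}\langle X,\D f\rangle\le\int_{N_C}|\D f| .
\]
Put $f_\infty=0$. Let $\Delta_e$ be the total variation of $\bar f$ along the tube of $e$, including the jumps to $f_{e^-}$ and $f_{e^+}$ at its two ends. Since $\alpha\ge a_e$ on that tube, we conclude that
\begin{equation}\label{variation}
\sum_ea_e\Delta_e\le\|\D f\|_1 .
\end{equation}
On a long tube we have $|\bar f|\le|f_{e^+}|+\Delta_e$, and each cell is the head of at most one long edge. Let $T$ be the union of the long tubes. By \eqref{discrete}, \eqref{long} and \eqref{variation},
\begin{align*}
\|\bar f\|_{L^\chi(T)}&\le\Big(\sum_{e\text{ long}}L\delta a_e|f_{e^+}|^\chi\Big)^{1/\chi}+\sum_{e\text{ long}}(L\delta a_e)^{1/\chi}\Delta_e\\
&\le L^{1/\chi}\Big(\frac{\lambda^{n-1}}n+\delta^{1/\chi}a_*^{-1/n}\Big)\|\D f\|_1 .
\end{align*}

The remaining terms satisfy
\[
\|f-\bar f\|_{L^\chi(T)}+\|f\|_{L^\chi(M\setminus T)}\le C\|\D f\|_1,
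\]
with $C$ independent of $L$. For the first term, cut the long tubes into pieces of length between $1$ and $2$, apply the Sobolev--Poincar\'e inequality on each piece, and sum. For the second, note that $M\setminus T$ consists of finitely many pieces independent of $L$. On the infinite tubes we use the Sobolev inequality of a Euclidean exterior domain. On the compact pieces we use the Sobolev--Poincar\'e and trace inequalities, together with the bound $|f_C|\le C\|\D f\|_1$. That bound follows from \eqref{variation} by moving upward from $C$ to $\infty$.

In view of \eqref{delta}, for all large $L$ we have $\|f\|_\chi\le n^{-1}\lambda^nL^{1/\chi}\|\D f\|_1$. Equivalently, $M$ satisfies \eqref{iso} with
\begin{equation}\label{cI}
c_I=n\lambda^{-n}L^{-\frac{n-1}n},\qquad\theta\omega_{n-1}=n\lambda^{-n^2}L^{1-n}.
\end{equation}
As $L$ varies, this covers all sufficiently small values of $c_I$.

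\emph{Step 4: a distant point.} Let $x$ lie in the piece corresponding to the rightmost cell of the top row. Then $\omega_{n-1}e^{u(x)}=n$, so \eqref{cI} gives
\[
\big(e^{u(x)}/\theta\big)^{\frac1{n-1}}=\lambda^{\frac{n^2}{n-1}}L .
\]
For each $s_i\in[\kappa\sigma_0,\kappa)$, a path from $o$ to $x$ must traverse one of the rightward tubes at $s_i$. All of these are long, unless $s_i\in(\kappa\sigma_j-\eta,\kappa\sigma_j)$ for some $j\in\{1,\dots,J\}$. Counting the remaining indices $i$, we obtain
\[
\frac{r(x)}{(e^{u(x)}/\theta)^{1/(n-1)}}\ge\lambda^{-\frac{n^2}{n-1}}\Big[\kappa(1-\lambda^{-J})-\delta-J(\eta+\delta)\Big].
\]
Given $\kappa'<\kappa$, successive choices of $\lambda$, $J$, $\eta$ and $\delta$ make the right side larger than $\kappa'$. Then \eqref{main} fails at $x$ with $\kappa'$ in place of $\kappa_n$. \qed

\appendix
\section{The self-similar profile}\label{app}

We prove Lemma \ref{lem-ode}.

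\emph{Existence and uniqueness.} The equation in \eqref{ode} is invariant under $v\mapsto\lambda^nv(\cdot/\lambda)$. So we may first prescribe $\kappa=1$, and rescale afterwards to get $v(0)=1$. In terms of the inverse function $\xi=X(\rho)$, the equation reads
\[
X(0)=1,\qquad X'(\rho)=-2\Big[1-(n-1)\rho\int_0^1\frac{\tau^{n-1}}{X(\tau\rho)}\,d\tau\Big]^{-1}.
\]
By the contraction principle, this has a unique solution for small $\rho$.

Differentiating \eqref{ode} gives the equation in \eqref{ode2}. Together with $v'=-\mu$, this is a regular system as long as $\xi>0$ and $v>0$, and we use it to continue the solution to the left. The function $\mu$ stays positive, since its equation is linear in $\mu$. The integral equation persists, and it gives $0<-\rho'<1/2$. So there is no blow-up, and the solution reaches $\xi=0$. There, the derivative of $\log(\xi^{-(n-1)/2}\mu)$ is $-(n-1)/(2\rho)$, which is bounded. Hence $\mu=O(\xi^{(n-1)/2})$.

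\emph{Bounds.} Normalize $\rho(0)=1$. The bound $-\rho'<1/2$ gives $\kappa>2$. Let $H=(\rho+\xi)/\sqrt\xi$. Integrating by parts in \eqref{ode}, we find
\begin{equation}\label{H}
2\sqrt\xi\,H'=1+2\rho'-\frac\rho\xi=-\rho\Big[\frac1{n\xi}+\frac{n-1}n\int_\xi^\kappa\frac{v(\zeta)}{v(\xi)}\frac{d\zeta}{\zeta^2}\Big]<0 .
\end{equation}
Therefore $\sqrt\kappa=H(\kappa)<H(1)<2$.

\emph{The limit.} For $1<\xi\le\zeta<\kappa$, \eqref{H} gives $-2\rho'(\zeta)\ge1-1/\xi$. Hence
\[
\frac{\rho(\zeta)}{\rho(\xi)}\le1-\frac12\Big(1-\frac1\xi\Big)(\zeta-\xi),
\]
and the integral in \eqref{H} is at most $\min\{1,\frac{2\xi}{(n+1)(\xi-1)}\}$. By dominated convergence, $H(1)-H(\kappa)\to0$ as $n\to\infty$.

It remains to show that $\rho(1)\to1$. Let $\xi_*<1$ be the point where $\rho(\xi_*)=\xi_*$. By \eqref{ode2}, $\mu$ increases on $(0,\xi_*)$. So
\[
1-\xi_*^n=\int_0^{\xi_*}\mu\le\xi_*\mu(\xi_*)\le\frac n2\,\xi_*^n .
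\]
Thus $\xi_*\ge(2/(n+2))^{1/n}\to1$, and $\rho(1)\ge\xi_*-(1-\xi_*)/2\to1$. We conclude that $\sqrt{\kappa_n}\to2$. \qed

\end{document}
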